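\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\longto}{\longrightarrow}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Gm}{\bbC^*}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
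\newcommand{\calN}{\mathcal N}
\newcommand{\calO}{\mathcal O}
\newcommand{\calP}{\mathcal P}
\newcommand{\calX}{\mathcal X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fU}{\mathfrak U}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Ctilde}{\widetilde{C}}
\newcommand{\Etilde}{\widetilde{E}}

\numberwithin{equation}{section}

\begin{document}

\title[Torelli near a complete curve]{A Torelli theorem for neighborhoods of curves in moduli spaces of principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a compact Riemann surface of genus $\geq 3$, let $G$ be a nonabelian connected reductive group, and let $C$ be a smooth complete curve in the smooth locus of the moduli space $\calM_G^d(X)$. If all holomorphic functions near $C$ are constant, then the formal neighborhood of $C$ determines $X$ and the Lie algebra of $G$. For almost simple $G$ this hypothesis is also necessary.
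\end{abstract}

\maketitle

\section*{Introduction}
By Torelli's theorem, a compact connected Riemann surface $X$ can be recovered from its polarized Jacobian. If its genus $g_X$ is at least $3$, then it can also be recovered from the moduli space of semistable vector bundles of a given rank $\geq 2$ and determinant. This is due to Mumford--Newstead \cite{MN}, Tyurin \cite{Ty} and Narasimhan--Ramanan \cite{NR} in the coprime case, and to Kouvidakis--Pantev \cite{KP} in general; see also \cite{HR, Su}.

For a connected reductive complex group $G$ and $d \in \pi_1(G)$, we write $\calM_G^d(X)$ for the moduli space of semistable principal $G$--bundles of type $d$. Biswas and Hoffmann \cite{BH} proved that this variety, and even its smooth locus, determines $X$ whenever $G$ is nonabelian. Roy \cite{Ro} treated isomorphisms in codimension one. Fringuelli \cite{Fr} gave another proof for almost simple $G$ and computed the automorphism group for $g_X \geq 4$. Moduli stacks are treated in \cite{ABGM}.

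All these results start from a Zariski-dense open part of the moduli space. We ask how small a part is enough. A small neighborhood of a smooth point is a ball, so the next candidates are neighborhoods of complete curves. Let $C$ be a smooth connected complete curve in the smooth locus of $\calM_G^d(X)$. We call $C$ \emph{generating} if every holomorphic function on a connected Euclidean neighborhood of $C$ is constant.

\begin{theorem} \label{mainthm}
Let $X, X'$ be compact connected Riemann surfaces of genus $\geq 3$, and let $G, G'$ be nonabelian connected reductive complex groups. Suppose that the formal completion of $\calM_G^d(X)$ along a generating curve $C$ is isomorphic over $\bbC$ to the formal completion of $\calM_{G'}^{d'}(X')$ along a closed subvariety $C'$. Then
\begin{equation*}
  X \cong X' \qquad\text{and}\qquad \Lie(G) \cong \Lie(G').
\end{equation*}
If $G$ and $G'$ are semisimple and simply connected, then the given isomorphism extends to an isomorphism of the two moduli spaces.
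\end{theorem}

In particular, the conclusion holds if an arbitrarily small Euclidean neighborhood of $C$ is biholomorphic to an open subset of $\calM_{G'}^{d'}(X')$. Every curve with ample normal bundle is generating. Taking a general complete intersection curve, we recover the theorems of \cite{BH} and \cite{Ro} quoted above. But $C$ need not be general, need not move, and may have any genus. For almost simple groups, the hypothesis cannot be weakened at all.

\begin{theorem} \label{converse}
Let $G$ be almost simple and $g_X \geq 3$. Let $C$ be a smooth connected complete curve in the smooth locus of $\calM_G^d(X)$ which is not generating. Let $(\calX_q)_{q \in Q}$ be any algebraic family of compact Riemann surfaces over a smooth curve $Q$, with $\calX_0 = X$. Then some Euclidean neighborhood of $C$ is biholomorphic to an open subset of $\calM_G^d(\calX_q)$ for all $q$ near $0$.
\end{theorem}

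Thus for almost simple $G$, the germ along $C$ determines $X$ if and only if $C$ is generating. We do not claim this converse for other reductive groups. Theorem \ref{thm:sections} characterizes the generating curves in terms of bundles for every $G$, and Remark \ref{rem:examples} gives examples of both kinds.

The closest earlier result of this type is due to Hwang \cite[Theorem 1.9]{Hw}, and rests on the Cartan--Fubini theorem of Hwang--Mok \cite{HwM}. It extends formal isomorphisms along a sufficiently general member of a suitable family of minimal rational curves on a smooth Fano variety of Picard number one. Our model is rather the classical theory of meromorphic and formal functions along subvarieties of homogeneous spaces \cite{Ch, HiM, BaH}, from which we borrow the word ``generating''.

We show that all formal anticanonical sections along a generating curve are global, after passing to a finite covering. A formal section that is not global gives a nonzero conformal block for a non-integrable module over the affine Lie algebra. If the family of bundles is semistable in the direction of $C$, then a slope estimate excludes such blocks. In general we degenerate the family, carrying the block along, until we reach a bundle with reductive automorphism group. An \'etale slice at this bundle then produces nonconstant functions near $C$.

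Section \ref{sec:slopes} contains the slope estimate. In Section \ref{sec:blocks}, we recall the relation between sections and conformal blocks, and treat the semistable case. The degenerations are carried out in Section \ref{sec:degenerations}. Section \ref{sec:functions} describes functions and sections near a complete curve, and proves Theorem \ref{converse}. In the final Section \ref{sec:proof}, we deduce Theorem \ref{mainthm}.

\section{A slope estimate} \label{sec:slopes}
Let $C$ be a smooth connected projective curve with function field $K$. We identify subbundles of a vector bundle $\Omega$ over $C$ with subspaces of its generic fiber $\Omega_K$. The maximal slope $\mu_{\max}$ is additive in tensor products.

We call a vector bundle \emph{neutral} if it is zero or semistable of degree $0$. Neutral bundles form a Tannakian category, closed under extensions. Their coherent quotients have degree $\geq 0$.

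Let $\Sigma \subseteq \Omega_K$ be a subspace. For $f \in \Sym(\Omega_K)$, let $\deg_{\Sigma} f$ be the degree of $f$ as a polynomial over the ring $\Sym(\Sigma)$. Thus $\deg_{\Sigma} f \leq i$ means that $f$ is killed by any $i+1$ derivatives in directions from $\Sigma^{\perp}$. We have
\begin{equation} \label{eq:deg}
\begin{split}
  \deg_{\Sigma}(ff') &= \deg_{\Sigma} f + \deg_{\Sigma} f',\\
  \deg_{\Sigma \cap \Sigma'} f &\leq \deg_{\Sigma} f + \deg_{\Sigma'} f.
\end{split}
\end{equation}
Let subsheaves $\calP_{r,j} \subseteq \Sym^j \Omega$ be given for $r \geq 1$ and $j \geq 0$, with generic fibers $P_{r,j}$. We say that $\Sigma$ \emph{controls} them if there is a constant $b$ with
\begin{equation*}
  \deg_{\Sigma} f \leq br \qquad\text{for all $r$, $j$ and all } f \in P_{r,j}.
\end{equation*}
Clearly $\Omega_K$ controls them. By \eqref{eq:deg}, there is a smallest controlling subspace. The next lemma is in the spirit of the slope method of \cite{Bo}.

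\begin{lemma} \label{lemma:slopes}
Suppose that $\mu_{\max}(\Omega) \leq 0$, that $P_{r,j} \cdot P_{r',j'} \subseteq P_{r+r',j+j'}$, and that there is a constant $a$ with
\begin{equation} \label{eq:mean}
  \sum_{j \leq s} \deg \calP_{r,j} \geq -ar \sum_{j \leq s} \rk \calP_{r,j} \qquad\text{for all $r$ and $s$}.
\end{equation}
Then the smallest controlling subbundle $\Sigma \subseteq \Omega$ is neutral.
\end{lemma}
\begin{proof}
Suppose not. The Harder--Narasimhan filtration of $\Sigma$ gives a neutral subbundle $\Sigma' \subsetneq \Sigma$ with $\mu_{\max}(\Sigma/\Sigma') = -\varepsilon < 0$. We show that $\Sigma'$ is controlling, which is a contradiction.

Filter $\calP_{r,j}$ by $\deg_{\Sigma'}$. The $l$-th graded piece $\calP_{r,j,l}$ is a subsheaf of $\Sym^{j-l}(\Sigma') \otimes \Sym^l(\Omega/\Sigma')$. Since $\Sigma$ is controlling, it lies in a subbundle which is an iterated extension of the bundles
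\begin{equation*}
  \Sym^{j-l}(\Sigma') \otimes \Sym^{l-i}(\Sigma/\Sigma') \otimes \Sym^i(\Omega/\Sigma), \qquad i \leq br.
\end{equation*}
Hence $\mu_{\max}(\calP_{r,j,l}) \leq -\varepsilon l + b_1 r$ for a constant $b_1$. Together with \eqref{eq:mean}, this gives a constant $b_2 > 0$ such that
\begin{equation} \label{eq:average}
  \sum_{j \leq s} \sum_l l \cdot \rk \calP_{r,j,l} \leq b_2 r \sum_{j \leq s} \rk \calP_{r,j} \qquad\text{for all $r$ and $s$}.
\end{equation}

Now fix $0 \neq f \in P_{r,j}$, and put $l := \deg_{\Sigma'} f$ and $\rho := \rk \Omega$. Let $h(n)$ be the dimension of $B_n := \bigoplus_{i \leq nj} P_{nr,i}$. As $1 \leq h(n) \leq (nj+1)^{\rho}$, there is an $n$ with $h(2n) \leq 2^{\rho+1} h(n)$. Every nonzero element of the subspace $f^n B_n \subseteq B_{2n}$ has $\deg_{\Sigma'} \geq nl$. Applying \eqref{eq:average} to $B_{2n}$, we get
\begin{equation*}
  nl \cdot h(n) \leq b_2 \cdot 2nr \cdot h(2n).
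\end{equation*}
Therefore $l \leq 2^{\rho+2} b_2 r$, as required.
\end{proof}

\section{Moduli stacks and conformal blocks} \label{sec:blocks}
From now on, $X$ has genus $g_X \geq 3$. In this section and the next one, $G$ is a simple group of adjoint type, with Lie algebra $\fg$ and dual Coxeter number $h^{\vee}$. The invariant form on $\fg$ is normalized by $(\theta, \theta) = 2$ for the highest root $\theta$. Choose root vectors $e_{\pm\theta}$ with $(e_{\theta}, e_{-\theta}) = 1$.

Let $\widehat{\fg}$ be the central extension of $\fg((t))$ with cocycle $\Res(d\xi, \eta)$. Given an integer $k \geq 0$, let $V$ be the vacuum module of level $k$. It is induced from a line $\bbC v_0$ which $\fg[[t]]$ kills, and on which the central generator acts by $k$. The vectors $v_n := (e_{\theta} t^{-1})^n v_0$ satisfy
\begin{equation} \label{eq:sl2}
  (e_{-\theta} t) \, v_n = n(k-n+1) \, v_{n-1}.
\end{equation}
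Let $J \subseteq V$ be the submodule generated by $v_{k+1}$. Then $V/J$ is the irreducible integrable vacuum module. Both $V$ and $J$ are unions of finite-dimensional representations of $G[[t]]$.

Let $E$ be a principal $G$--bundle over $X$, and let $t$ be a local coordinate at $x \in X$. The Lie algebras of sections of $\ad(E)$ over the formal disc at $x$, over the punctured disc, and over $X \setminus x$ are denoted by
\begin{equation*}
  \fl^+ \subseteq \fl \supseteq \fa.
\end{equation*}
Twisting $\widehat{\fg}$, $V$ and $J$ by the $G[[t]]$--torsor of trivializations of $E$ over the disc, we get a central extension $\widehat{\fl}$ of $\fl$ and modules $J_E \subseteq V_E$. The extension has a canonical splitting over $\fl^+$. It splits over $\fa$ by the residue theorem, and uniquely so because $\fa$ is perfect. A linear form on $V_E$ or $J_E$ is called \emph{invariant} if it is killed by $\fa$. These constructions work in families and commute with base change.

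Let $\Bun_G^d$ be the component of the stack $\Bun_G$ of $G$--bundles that contains $E$. Let $\Gr_{E,x}$ be the component containing $E$ of the affine Grassmannian of modifications of $E$ at $x$. Then $\Bun_G^d$ is the quotient of $\Gr_{E,x}$ by the ind-group $\Aut(E|_{X \setminus x})$. Dividing only by the identity component of this group, we get a connected finite \'etale covering
\begin{equation*}
  \calN \longto \Bun_G^d.
\end{equation*}
It does not depend on $E$ and $x$: it is the twisted moduli stack for the simply connected cover of $G$, with the center removed from the automorphism groups. Its Picard group embeds into $\Pic(\Gr_{E,x}) = \bbZ$, and its anticanonical bundle $\omega^{-1}$ pulls back to $\calO(2h^{\vee})$. For all this, see \cite[Sections 1--2]{BLS} and \cite{LS}.

We use the identification of theta functions with conformal blocks \cite{BL, Fa2, KNR, LS} in the following form.

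\begin{theorem} \label{thm:blocks}
Let $\calL = \omega^{-n}$ and $k = 2h^{\vee}n$ with $n \geq 0$. Taylor expansion on $\Gr_{E,x}$ assigns to each formal section $s$ of $\calL$ at a point $E$ of $\calN$ an invariant linear map $\tau(s): V_E \to \calL|_E$, compatibly with families. The formal section $s$ comes from $H^0(\calN, \calL)$ if and only if $\tau(s)$ kills $J_E$.
\end{theorem}

Indeed, the formal sections of $\calO(k)$ at the base point form the dual of $V_E$, and the global ones form the dual of $V_E/J_E$ by the Kumar--Mathieu theorem \cite{Ku}. A global section descends to $\calN$ if and only if it is invariant. Finally, $\tau$ is injective because $\Gr_{E,x} \to \calN$ is formally smooth.

Now let $S$ be a smooth connected variety, and let $p: S \times X \to S$ be the projection. Let $E$ be a principal $G$--bundle over $S \times X$, or over an open subset containing $S \times x$ and the generic fiber of $p$. Then $J_E$ is a quasi-coherent sheaf on $S$. An \emph{obstruction} for $E$ at $x$ is a nonzero $\calO_S$--linear map
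\begin{equation*}
  \varphi: J_E \longto \Lambda
\end{equation*}
to a line bundle $\Lambda$, invariant at the generic point of $S$. We call $E$ \emph{obstructed} if, for some level $k$, it has an obstruction at all but finitely many points $x \in X$. The case where $S$ is a point is included.

\begin{lemma} \label{lemma:functorial}
Let $E$ be a principal $G$--bundle over $S \times X$.
\begin{itemize}
 \item[i)] If $E$ has an obstruction at $x$, then so do its pullback along a dominant morphism $S' \to S$ and its restriction to a smooth prime divisor $\Gamma \subset S$.
 \item[ii)] Let $S$ be a curve. If there is a nonzero invariant map from $J_E$ to a vector bundle, possibly after a finite covering of $S$, then $E$ has an obstruction at $x$.
\end{itemize}
\end{lemma}
\begin{proof}
The statement about pullbacks is clear. For the restriction, replace $\Lambda$ by $\Lambda(-m\Gamma)$, where $m$ is the vanishing order of $\varphi$ along $\Gamma$. Then $\varphi|_{\Gamma}$ is nonzero. It is invariant because $\Lambda$ is torsion-free and $\fa$ commutes with base change. For (ii), push the vector bundle forward to $S$, and embed the result into a direct sum of line bundles.
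\end{proof}

\begin{proposition} \label{prop:semistable}
Let $C$ be a smooth connected projective curve, and let $E$ be a principal $G$--bundle over $C \times X$ with $E|_{C \times x}$ semistable. If $E$ has an obstruction $\varphi: J_E \to \Lambda$ at $x$, then $c_2(\ad E) = 0$.
\end{proposition}
\begin{proof}
Every finite-dimensional representation of $G[[t]]$ is an iterated extension of representations of $G$. So the associated vector bundle over $C$ is neutral. For large $m$, put
\begin{equation*}
  \Omega_m := p_*\big( \ad(E) \otimes \omega_X(mx) \big).
\end{equation*}
By Serre duality, its dual is $\fl/(\fa + t^m \fl^+)$. This is a quotient of the neutral bundle $t^{-l}\fl^+/t^m\fl^+$ for large $l$, so $\mu_{\max}(\Omega_m) \leq 0$. Riemann--Roch gives
\begin{equation} \label{eq:GRR}
  \deg Rp_*(\ad(E) \otimes \zeta) = -c_2(\ad E) + \dim \fg \cdot \deg Rp_* \zeta
\end{equation}
for every line bundle $\zeta$ on $C \times X$. Thus $c_2(\ad E) = -\deg \Omega_m \geq 0$.

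Let $K$ be the function field of $C$, and trivialize $\Lambda_K$. Passing to a finite covering of $C$, we may assume that $E$ is trivial over $K[[t]]$ and over the affine curve $(X \setminus x)_K$.

\emph{Leading forms.} The Lie algebra $\widehat{\fl}_K$ acts diagonally on $J_{E,K}^{\otimes r}$. We say that a vector $w$ in this space has \emph{order $\geq j$} if $\varphi^{\otimes r}(\xi_1 \cdots \xi_i w) = 0$ for all $i < j$ and all $\xi_1, \ldots, \xi_i \in \widehat{\fl}_K$. In this case, the multilinear form
\begin{equation*}
  (\xi_1, \ldots, \xi_j) \longmapsto \varphi^{\otimes r}(\xi_1 \cdots \xi_j w)
\end{equation*}
is symmetric, and it vanishes if one argument is central or in $\fa_K$. If $t^m \fl^+$ kills $w$, then it also vanishes if one argument is in $t^m \fl_K^+$. The \emph{leading form} $\xi \mapsto \varphi^{\otimes r}(\xi^j w)/j!$ is then an element of $\Sym^j \Omega_{m,K}$. The leading form of $w \otimes w'$ is the product of those of $w$ and $w'$.

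Let $\calF^0 \subseteq J_E^{\otimes r}$ be the subsheaf killed by $t^m \fl^+$. It is a union of neutral bundles. Let $\calF^j \subseteq \calF^0$ consist of the local sections of order $\geq j$. Taking leading forms gives isomorphisms
\begin{equation*}
  \calF^j/\calF^{j+1} \cong \calP^m_{r,j} \otimes \Lambda^{\otimes r} \qquad\text{with}\qquad \calP^m_{r,j} \subseteq \Sym^j \Omega_m.
\end{equation*}
Hence $\calF^0/\calF^{s+1}$ is coherent. It is a quotient of a neutral bundle, so its degree is $\geq 0$. This is \eqref{eq:mean} with $a = \deg \Lambda$. By Lemma \ref{lemma:slopes}, the smallest subbundle $\Sigma_m \subseteq \Omega_m$ controlling the $\calP^m_{r,j}$ is neutral. These subbundles increase with $m$, and we put
\begin{equation*}
  \Sigma := \bigcup_m \Sigma_{m,K} \subseteq \bigcup_m \Omega_{m,K} \cong \fg \otimes H^0\big( (X \setminus x)_K, \omega_X \big).
\end{equation*}

\emph{The space $\Sigma$ is nonzero.} Let $\alpha \in \widehat{\fl}_K$ be such that $\ad \alpha$ is nilpotent. Given $m$, there is an $m'$ with $(\ad \alpha)^i (t^{m'} \fl_K^+) \subseteq t^m \fl_K^+$ for all $i \geq 0$. Hence
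\begin{equation} \label{eq:level}
  t^m \fl_K^+ \cdot w = 0 \quad\Longrightarrow\quad t^{m'} \fl_K^+ \cdot \alpha^n w = 0 \quad\text{for all } n \geq 0
\end{equation}
in any $\widehat{\fl}_K$--module. In particular, one $t^m \fl_K^+$ kills all the vectors $v_n$.

Suppose $\Sigma_m = 0$. Then $\calP^m_{1,j} = 0$ for large $j$. So some nontrivial linear combination of the $v_n$ with $n > k$ has infinite order. The vectors of infinite order form a submodule of $J_{E,K}$, and \eqref{eq:sl2} shows that it contains $v_{k+1}$. This means $\varphi = 0$, a contradiction.

\emph{The space $\Sigma$ is stable under $\fa_K$.} Let $\alpha \in \fa_K$ be the product of a root vector and a function on $(X \setminus x)_K$. Such elements span $\fa_K$. By invariance,
\begin{equation*}
  \varphi^{\otimes r}(\xi_1 \cdots \xi_i \alpha w) = \sum_l \varphi^{\otimes r}(\xi_1 \cdots [\xi_l, \alpha] \cdots \xi_i w).
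\end{equation*}
So if $w$ has order $\geq j$ and leading form $f$, then $\alpha w$ has order $\geq j$ and leading form $\alpha \cdot f$. The action of $\alpha$ on these forms is locally nilpotent. Using \eqref{eq:level}, we see that the linear automorphism $\exp(z\alpha)$ maps $P^m_{r,j}$ into $P^{m'}_{r,j}$ for all $z \in \bbC$ and all $r, j$. By minimality, it maps $\Sigma_{m,K}$ into $\Sigma_{m',K}$. Differentiating in $z$ gives $\alpha \cdot \Sigma \subseteq \Sigma$.

\emph{Conclusion.} As $\fg$ is simple, it follows that $\Sigma$ consists of all sections vanishing on some effective divisor of $(X \setminus x)_K$, possibly zero. Let $D \subset C \times X$ be its closure, and put $\zeta := \omega_X(nx)(-D)$ for large $n$. Since $D$ is flat over $C$, the sheaf $p_*(\ad(E) \otimes \zeta)$ is the subbundle of $\Omega_n$ with generic fiber $\Sigma \cap \Omega_{n,K}$. For $m \gg n$, it is thus the kernel of the map
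\begin{equation*}
  \Sigma_m \longto \Omega_m/\Omega_n
\end{equation*}
between neutral bundles, and has degree $0$. Moreover $\deg p_* \zeta \leq 0$, because $p_* \zeta$ is a subsheaf of the trivial bundle $p_* \omega_X(nx)$. Now \eqref{eq:GRR} gives $c_2(\ad E) \leq 0$.
\end{proof}

\begin{corollary} \label{cor:constant}
In the situation of Proposition \ref{prop:semistable}, the bundles $E_c := E|_{c \times X}$ for $c \in C$ are all isomorphic. If $C = \bbP^1$, then $\ad(E)$ is a pullback from $X$.
\end{corollary}
\begin{proof}
For large $n$, the bundle $F_n := p_*(\ad(E)(nx))$ has degree $0$ by \eqref{eq:GRR}. It embeds into $t^{-n}\fl^+/t^l \fl^+$ for large $l$, so it is neutral. If $C = \bbP^1$, then $F_n$ is trivial. Each $\ad(E)|_{\bbP^1 \times y}$ is then globally generated of degree $0$, hence trivial. This proves the second claim.

Let $c, c' \in C$. The Lie algebra bundles $\ad(E_c)$ and $\ad(E_{c'})$ are determined by the fibers of finitely many $F_n$, together with the maps
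\begin{equation*}
  H^0(X, \calO(lx)) \otimes F_n \longto F_{l+n} \qquad\text{and}\qquad F_l \otimes F_n \longto F_{l+n}
\end{equation*}
given by multiplication and by the bracket. Any two fiber functors on a finitely generated Tannakian category over $\bbC$ are isomorphic. Hence $\ad(E_c) \cong \ad(E_{c'})$ as Lie algebra bundles. So the $E_c$ give only finitely many points of $\Bun_G$, with automorphism groups of equal dimension. None of these points is in the closure of another one. Since $C$ is connected, there is only one of them.
\end{proof}

\section{Degenerations of obstructed bundles} \label{sec:degenerations}
Let $\lambda: \Gm \to G$ be a cocharacter with centralizer $L$. Let $P \subseteq G$ be the parabolic subgroup whose Lie algebra is the sum of the weight spaces of weight $\geq 0$. The subspaces $J^{\geq i} \subseteq J$ of $\lambda$--weight $\geq i$ are stable under $P[[t]]$.

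Suppose that a bundle $E$ over $S \times X$ is reduced to $P$. Conjugating the transition functions by $\lambda(u)$, we get the usual $\Gm$--equivariant Rees bundle $\Etilde$ over $\bbA^1 \times S \times X$. It is the pullback of $E$ over $u \neq 0$. Over $u = 0$ it is the bundle $E^0$ induced from $L$, and $\Gm$ acts on $E^0$ through $\lambda$. We have
\begin{equation*}
  J_{\Etilde} = \sum_i u^{-i} J_E^{\geq i}[u] \subseteq J_E[u, u^{-1}].
\end{equation*}
The following lemma is immediate from this formula.

\begin{lemma} \label{lemma:Rees}
Let $\varphi$ be an obstruction for $E$ at $x$ which kills $J_E^{\geq i}$ for large $i$. Let $a$ be maximal with $\varphi(J_E^{\geq a}) \neq 0$. Then $u^a \varphi$ is an obstruction for $\Etilde$. It restricts to an obstruction for $E^0$ which vanishes on all weight spaces of weight $\neq a$.
\end{lemma}

We first consider a single bundle $E$ over $X$. For each $y \in X$, the kernel of $\Aut(E) \to \Aut(E_y) \cong G$ is unipotent, since the characteristic polynomial of an automorphism of $\ad(E)$ is constant. Reductive groups of automorphisms are allowed to be disconnected.

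\begin{proposition} \label{prop:point}
The closure in $\Bun_G$ of an obstructed bundle over $X$ contains a bundle with reductive automorphism group.
\end{proposition}
\begin{proof}
Among the obstructed bundles in this closure, choose $E$ such that a maximal torus $T \subseteq \Aut(E)$ has the largest possible dimension. Suppose that the unipotent radical of $\Aut(E)$ is nontrivial. Let $e \in H^0(X, \ad E)$ be a nonzero $T$--eigenvector in its Lie algebra.

Over a dense open subset $X^{\circ} \subseteq X$, the values of $e$ lie in the orbit of one nilpotent element $e_0 \in \fg$. Complete $e_0$ to an $\mathfrak{sl}_2$--triple, and let $\lambda$ be the resulting cocharacter. The section $e$ reduces $E|_{X^{\circ}}$ to the centralizer of $e_0$, which is contained in $P$. This reduction to $P$ extends to $X$ because $G/P$ is projective. It is $T$--stable, because $P$ depends only on the line $\bbC e_0$.

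Let $\varphi$ be an obstruction at a point $x \in X^{\circ}$. Trivialize $E$ over the disc at $x$ in such a way that $e$ becomes the constant $e_0$. Then $e \in \fa$ acts on $J$ as $e_0 + z$ for a scalar $z$. This operator is not surjective, since $\varphi$ kills its image. As $e_0$ acts locally nilpotently, we get $z = 0$. Thus $\varphi$ kills $e_0 J$. This space contains $J^{\geq 1}$, because $J$ is a sum of finite-dimensional $\mathfrak{sl}_2$--modules. By Lemma \ref{lemma:Rees}, the bundle $E^0$ is obstructed.

The torus $T$ acts faithfully on $E^0$ and commutes with $\lambda$. By the choice of $E$, the action of $\lambda$ on $E^0$ is therefore induced by a cocharacter $\lambda_T$ of $T$. At a point $y \in X^{\circ}$, trivialize $E_y$ so that $e(y) = e_0$. There $\lambda_T$ becomes $\gamma \lambda \gamma^{-1}$, with $\gamma$ in the unipotent radical of $P$. The vector $\gamma^{-1} \cdot e_0 \in e_0 + \fg^{\geq 3}$ is an eigenvector of $\lambda$, so it equals $e_0$. Hence $\lambda_T$ and $e$ define a homomorphism
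\begin{equation*}
  B \longto \Aut(E)
\end{equation*}
from the Borel subgroup $B \subset \SL_2$, and its composition with the map to $\Aut(E_y)$ extends to $\SL_2$ for every $y \in X^{\circ}$.

Consider the bundle $F := \SL_2 \times^B E$ over $\bbP^1 \times X$. By the above, it is trivial over $\bbP^1 \times x$. The two lifts of $\Lie(B) \subseteq \fa \cap \fl^+$ to $\widehat{\fl}$ differ by central elements, so $\varphi$ is an eigenvector of $B$. It thus induces an obstruction for $F$ at $x$. By Corollary \ref{cor:constant}, $\ad(F)$ is a pullback from $X$.

Its direct image on $X$ is therefore $\ad(E)$. So the action of $B$ on the Lie algebra bundle $\ad(E)$ extends to $\SL_2$. Consequently, $e$ lies in a subalgebra $\mathfrak{sl}_2 \subseteq H^0(X, \ad E)$. This is impossible, since $e \neq 0$ lies in a nilpotent ideal.
\end{proof}

In families, reductions to $P$ can have singular points. The next lemma deals with them.

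\begin{lemma} \label{lemma:Hartogs}
Let $S$ be a smooth surface, and let $Z \subset S \times (X \setminus x)$ be a finite set. A principal $G$--bundle $E$ over the complement of $Z$ which has an obstruction at $x$ extends to $S \times X$.
\end{lemma}
\begin{proof}
We may assume that $S$ is affine and $Z \subset s \times X$ for one point $s \in S$. Let $\calE$ be the reflexive extension of $\ad(E)$. For a sufficiently ample line bundle $\zeta$ on $X$, there is a map $\calE \to \zeta^{\oplus \dim \fg}$ which is invertible at $(s,x)$. After shrinking $S$, it is invertible along $S \times x$.

Its cokernel defines a morphism from $S \setminus s$ to the projective scheme of torsion quotients of $\zeta^{\oplus \dim \fg}$ of some fixed length. This morphism extends to a surface $S'$ obtained by finitely many blow-ups of points over $s$. The universal kernel is a vector bundle $\calE'$ on $S' \times X$. Away from the preimage of $Z$, it coincides with the pullback of $\ad(E)$, since both are locally free and they agree in codimension one. The reduction to $G$ extends, as $\GL(\fg)/G$ is affine. So $\calE' = \ad(E')$ for a bundle $E'$ over $S' \times X$.

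The obstruction pulls back to $E'$. For each exceptional curve $\Gamma \subset S'$, the bundle $E'|_{\Gamma \times x}$ is trivial. By Lemma \ref{lemma:functorial} and Corollary \ref{cor:constant}, $\calE'$ is trivial on $\Gamma \times y$ for all $y \in X$. By the theorem on formal functions, $\calE'$ descends through each of the blow-ups in turn. Thus $\calE$ is locally free, and the reduction to $G$ extends as before.
\end{proof}

Let $C$ be a smooth connected projective curve. We call a principal $G$--bundle $E$ over $C \times X$ \emph{collapsible} if it is the restriction to $u = 1$ of a $\Gm$--equivariant bundle $\Etilde$ over $\bbA^1 \times C \times X$ such that
\begin{itemize}
 \item the restrictions of $\Etilde$ to $0 \times c \times X$, for $c \in C$, are all isomorphic to one bundle $E_1$, and
 \item the closure of $E_1$ in $\Bun_G$ contains a bundle $E_0$ with $\Aut(E_0)$ reductive.
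\end{itemize}

\begin{proposition} \label{prop:collapse}
Every obstructed bundle $E$ over $C \times X$ is collapsible.
\end{proposition}
\begin{proof}
Over a dense open subset $X^{\circ} \subseteq X$, the Harder--Narasimhan reductions of the bundles $E|_{C \times x}$ have constant type and form a reduction of $E|_{C \times X^{\circ}}$. Write this type as $\lambda/\nu$, with a cocharacter $\lambda$ and an integer $\nu \geq 1$. Thus the reduction is to $P$, and a representation of $L$ of $\lambda$--weight $i$ gives a semistable bundle of slope $i/\nu$ over $C \times x$. The reduction extends to the complement of a finite set $Z \subset C \times (X \setminus X^{\circ})$. Glued to the pullback of $E$ over $u \neq 0$, the Rees bundle $\Etilde$ is defined on the complement of $0 \times Z$.

Let $\varphi: J_E \to \Lambda$ be an obstruction at $x \in X^{\circ}$. It kills $J_E^{\geq i}$ for $i > \nu \deg \Lambda$, by slopes. Lemma \ref{lemma:Rees}, which only involves a neighborhood of $C \times x$ and the generic fiber, gives an obstruction for $\Etilde$. By Lemma \ref{lemma:Hartogs}, $\Etilde$ extends to $\bbA^1 \times C \times X$. The $\Gm$--action extends as well, since $G$ is affine.

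Let $E^0$ be the restriction to $u = 0$. Pull it back to a covering of $C$ of degree $\nu$. Using the action of $\Gm$, twist it by a line bundle $\zeta$ of degree $-1$ on this covering. The twist does not change the restrictions to the fibers $c \times X$, and it tensors the weight spaces of weight $i$ by $\zeta^{\otimes i}$. So the twisted bundle is semistable over $x$. The obstruction for $E^0$ is concentrated in one weight $a$, so it induces an obstruction for the twisted bundle, with values in $\Lambda \otimes \zeta^{\otimes a}$.

By Corollary \ref{cor:constant}, all the $E^0_c$ are isomorphic to one bundle $E_1$. This bundle is obstructed by Lemma \ref{lemma:functorial}, and Proposition \ref{prop:point} provides $E_0$.
\end{proof}

\section{Functions near a complete curve} \label{sec:functions}
We use the slice theorem of Alper--Hall--Rydh \cite[Theorem 1.1]{AHR}. Let $\mathcal Y$ be an algebraic stack, locally of finite type over $\bbC$ and with affine diagonal, and let $y$ be a $\bbC$--point with reductive stabilizer $H$. Then there are an affine $H$--scheme $W$, a fixed point $w \in W$, and an affine \'etale morphism $[W/H] \to \mathcal Y$ which sends $w$ to $y$ and is the identity on the stabilizers there. We call it a \emph{slice} at $y$. We may take $W$ connected.

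In the next two lemmas, $G$ is still simple and adjoint.

\begin{lemma} \label{lemma:lift}
Let $E$ be a collapsible bundle over $C \times X$, with $E_0$ as in the definition. Let $\mathcal W \to \Bun_G$ be an affine \'etale morphism whose image contains $E_0$. Then the classifying map $C \to \Bun_G$ lifts to $\mathcal W$ over a finite \'etale covering $\Ctilde \to C$.
\end{lemma}
\begin{proof}
Pulling back along the classifying map of $\Etilde$, we get an affine \'etale $\Gm$--equivariant morphism $Y \to \bbA^1 \times C$. The image of $\mathcal W$ is open, so it contains $E_1$. As $0 \times C$ maps into the residual gerbe of $E_1$, the restriction of $Y$ to $0 \times C$ is a nonempty finite \'etale covering. Let $\Ctilde$ be one of its components; $\Gm$ acts trivially on it.

The inclusion $\Ctilde \to Y$ extends uniquely, and hence equivariantly, to all infinitesimal neighborhoods of $0 \times \Ctilde$ in $\bbA^1 \times \Ctilde$. Locally over $C$, this is a homomorphism $\calO_Y \to \calO_{\Ctilde}[[u]]$ which sends homogeneous elements to monomials in $u$. So it lands in $\calO_{\Ctilde}[u]$ and defines a morphism $\bbA^1 \times \Ctilde \to Y$. Now put $u = 1$.
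\end{proof}

\begin{lemma} \label{lemma:invariant}
A slice $[W/H]$ of $\Bun_G$ at a bundle $E_0$ carries a nonconstant regular function.
\end{lemma}
\begin{proof}
Since $W$ is smooth and $H$ is reductive, it suffices to find a nonconstant invariant polynomial on $T_w W = H^1(X, \ad E_0)$. This is clear if $H$ is finite. In general, $H$ acts faithfully on each fiber of $\ad(E_0)$, so the Killing form is nondegenerate on $\fh = \Lie(H)$. Hence $\fh \otimes \calO_X$ is an $H$--equivariant direct summand of $\ad(E_0)$. So $\fh^{\oplus g_X}$ is a direct summand of $T_w W$, and the Killing form gives the required invariant.
\end{proof}

Now let $G$ be any nonabelian connected reductive group. Write $G/Z_G = \prod_i G_i$ with simple adjoint groups $G_i$. Let $U$ be the smooth locus of $\calM_G^d(X)$. It is the locus of regularly stable bundles, that is, of stable bundles with automorphism group $Z_G$ \cite[Corollary 3.4]{BH}. The stack of these bundles is a $Z_G$--gerbe over $U$. So the induced $G_i$--bundles descend to bundles $E_i$ over $U \times X$.

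Let $A$ be the component of the moduli space of $G/[G,G]$--bundles determined by $d$. It is a torsor under an abelian variety. The morphism
\begin{equation} \label{eq:etale}
  U \longto A \times \prod_i \Bun_{G_i}^{d_i}
\end{equation}
induces isomorphisms of deformation spaces, so it is \'etale. Let $\calN_i$ be the covering of $\Bun_{G_i}^{d_i}$ from Section \ref{sec:blocks}, and put
\begin{equation*}
  R_n := \bigotimes_i H^0(\calN_i, \omega^{-n}).
\end{equation*}
These spaces are finite-dimensional, and $R_0 = \bbC$.

\begin{theorem} \label{thm:sections}
For a smooth connected complete curve $C \subset U$ with formal neighborhood $\widehat{U}$, the following conditions are equivalent.
\begin{itemize}
 \item[i)] $H^0(\widehat{U}, \calO) = \bbC$.
 \item[ii)] The curve $C$ is generating.
 \item[iii)] No nonzero holomorphic $1$--form on $A$ vanishes on $C$, and no $E_i|_{C \times X}$ is collapsible.
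 \item[iv)] No nonzero holomorphic $1$--form on $A$ vanishes on $C$, and no $E_i|_{C \times X}$ is obstructed.
\end{itemize}
Suppose that they hold. Let $\fU \to \widehat{U}$ be a connected finite \'etale covering over which \eqref{eq:etale} lifts to $A \times \prod_i \calN_i$. Then pullback gives isomorphisms
\begin{equation} \label{eq:sections}
  R_n \cong H^0(\fU, \omega^{-n}) \qquad\text{for all } n \geq 0.
\end{equation}
\end{theorem}
\begin{proof}
Clearly (i) implies (ii), and (iii) implies (iv) by Proposition \ref{prop:collapse}.

Suppose that (iii) fails. If a nonzero $1$--form on $A$ vanishes on $C$, then its pullback is exact on a tubular neighborhood $D$ of $C$, and a primitive is not constant. If $E_i|_{C \times X}$ is collapsible, then a finite \'etale covering $\Ctilde$ lifts to a slice $[W/H]$ of $\Bun_{G_i}$, by Lemma \ref{lemma:lift}. The pullback of the slice to $U$ is \'etale over $U$. After shrinking $D$, the lift therefore extends holomorphically to the corresponding covering $\widetilde{D} \to D$. Lemma \ref{lemma:invariant} gives a nonconstant holomorphic function on $\widetilde{D}$. Some elementary symmetric function of its values on the fibers is then a nonconstant function on $D$. Hence (ii) implies (iii).

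It remains to deduce \eqref{eq:sections} from (iv), since the case $n = 0$ gives (i). Let $\Ctilde$ be the curve underlying $\fU$, and let $s \in H^0(\fU, \omega^{-n})$. The completion of $\fU$ at a point $c \in \Ctilde$ is the product of the completion of $A$ and the deformation spaces of the bundles $E_{i,c}$. This decomposition varies algebraically with $c$.

Fix $i$, and truncate the Taylor series of $s$ along $\Ctilde$ at some finite order in all factors other than the $i$-th. By Theorem \ref{thm:blocks}, this gives for each $x \in X$ an invariant map from $V_{E_i}$ to a vector bundle over $\Ctilde$. Choose $x$ such that $E_i|_{C \times X}$ has no obstruction of this level at $x$. By Lemma \ref{lemma:functorial}.ii, the map kills $J_{E_i}$. So each Taylor coefficient with respect to the other factors is a global section on $\calN_i$. As this holds for all $i$, the Taylor series of $s$ at any $c \in \Ctilde$ lies in
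\begin{equation*}
  R_n \otimes \widehat{\calO}_{A}.
\end{equation*}
Its constant term is an element of $R_n$ which depends algebraically on $c$, because $R_n \otimes \calO_{\Ctilde}$ is a subbundle of a jet bundle of high order. Since $\Ctilde$ is complete, this element $\pi(s) \in R_n$ is independent of $c$.

Each invariant vector field $v$ on $A$ acts on $H^0(\fU, \omega^{-n})$ by a derivative $\partial_v$ which kills $R_n$. In local product coordinates, all derivatives of $s - \pi(s)$ in the directions of the $\calN_i$ vanish along $\Ctilde$. Differentiating these identities along $\Ctilde$, we get $\pi(\partial_v s) = 0$ whenever $v$ is the image of a tangent vector of $\Ctilde$. By (iv), such vectors span all invariant vector fields. So $\pi \circ \partial_v = 0$ for all $v$. Applying this to the higher derivatives of $s$, we see that the Taylor series of $s$ equals its constant term. Hence $s = \pi(s)$. Injectivity in \eqref{eq:sections} is clear, as the $\calN_i$ are smooth and connected.
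\end{proof}

\begin{remark} \label{rem:examples}
a) If the normal bundle of $C$ is ample, then the positive symmetric powers of its dual have no sections. So (i) holds.

b) Let $G$ be almost simple, and let $E$ be the induced adjoint bundle over $C \times X$. Then $c_2(\ad E) = \deg \omega^{-1}|_C$ is positive. If $E|_{C \times x}$ is semistable for one $x$, and hence for almost all $x$, then $C$ is generating by Proposition \ref{prop:semistable}. This applies to the Hecke curves of Section \ref{sec:proof} whenever they are smoothly embedded in $U$.

c) Let $G = \SL_2$. Choose a line bundle $\zeta$ of degree $1$ on $X$ with $H^0(X, \zeta^{2}) = 0$. The nonsplit extensions of $\zeta$ by $\zeta^{-1}$ form a projective space of dimension $g_X \geq 3$. Such an extension is stable unless some $\zeta(-y)$ lifts to it, which happens only along a curve. Since $H^0(X, \zeta^2) = 0$, the classifying map of the stable extensions is an injective immersion. A general line thus gives a smooth rational curve in $U$. Scaling the extension class collapses it to $\zeta \oplus \zeta^{-1}$, whose automorphism group is reductive. This curve is not generating.
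\end{remark}

\begin{proof}[Proof of Theorem \ref{converse}]
Here $A$ is a point. By Theorem \ref{thm:sections}, the induced $G/Z_G$--bundle over $C \times X$ is collapsible; let $E_0$ be as in the definition. We may assume that $Q$ is affine and carries a vector field $\partial$ without zeros. Let $[W/H]$ be a slice at $E_0$ of the stack of $G/Z_G$--bundles on the fibers of $\calX \to Q$. Then $W \to Q$ is smooth and $H$--invariant. Since $W$ is affine and $H$ is reductive, $\partial$ lifts to an $H$--invariant vector field on $W$.

The relative moduli space $\mathcal U \to Q$ of regularly stable $G$--bundles of type $d$ is \'etale over this stack, as in \eqref{eq:etale}. Apply Lemma \ref{lemma:lift} to the fiber of $[W/H]$ over $0 \in Q$. It shows that a finite unramified covering of a tubular neighborhood of $C$ in $\mathcal U$ has an \'etale map to $[W/H]$. Pull the vector field back to this covering, and average over the fibers. The result is a holomorphic lift of $\partial$ to a neighborhood of $C$ in $\mathcal U$. As $C$ is compact, its flow for small complex times embeds a fixed neighborhood of $C$ in $\mathcal U_0$ into all nearby fibers $\mathcal U_q$.
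\end{proof}

\section{Recovering the Riemann surface and the Lie algebra} \label{sec:proof}
We now prove Theorem \ref{mainthm}. We keep the notation of Theorem \ref{thm:sections}, and use primes for the objects attached to $X'$, $G'$ and $d'$.

\subsection*{Step 1.}
Let $N_i^{\circ} \subseteq \calN_i$ be the preimage of the locus of regularly stable $G_i$--bundles. Its complement has codimension $\geq 2$; see \cite[Theorem II.6]{Fa1} and \cite[(13.1)]{BLS}. It is a finite \'etale covering of the smooth locus of the normal projective variety $\calM_{G_i}^{d_i}(X)$. Let $N_i$ be the normalization of this variety in $N_i^{\circ}$. The anticanonical bundle of $\calM_{G_i}^{d_i}(X)$ is ample \cite[Section 4]{BH}, and $N_i \setminus N_i^{\circ}$ has codimension $\geq 2$. Therefore
\begin{equation*}
  \Proj \bigoplus_{n \geq 0} R_n = \prod_i N_i.
\end{equation*}

The given formal isomorphism shows that $C'$ is a smooth complete curve in the smooth locus. Condition (i) of Theorem \ref{thm:sections} holds for $C$, and hence for $C'$. Choose a connected finite \'etale covering $\fU$ of the common formal neighborhood over which both maps \eqref{eq:etale} lift. Then \eqref{eq:sections} gives an isomorphism of graded rings $\bigoplus R_n \cong \bigoplus R'_n$, and thus
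\begin{equation} \label{eq:products}
  \prod_i N_i \cong \prod_j N'_j.
\end{equation}

If $G$ and $G'$ are semisimple and simply connected, then no covering is needed, and the two sides of \eqref{eq:products} are the two moduli spaces. The map from $\widehat{U}$ to each of them is the one given by its anticanonical ring. So \eqref{eq:products} extends the given isomorphism. This proves the last assertion of the theorem.

In general, $\Pic(N_i) \subseteq \Pic(N_i^{\circ}) = \Pic(\calN_i)$ is infinite cyclic. Hence $\Pic(\prod_i N_i) = \bigoplus_i \Pic(N_i)$, and the projections to the $N_i$ are the morphisms defined by the extremal rays of the nef cone. After renumbering, we get $N_i \cong N'_i$ for all $i$.

\subsection*{Step 2.}
Fix one factor and drop the index $i$, so that $G$ is simple and adjoint. The variety $N$ is a twisted moduli space, to which \cite{BH} does not apply directly. We recover $X$ from its rational curves instead, following the method of Sun \cite{Su} for vector bundles.

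A \emph{Hecke curve} through $E \in \calN$ is the map to $\calN$ from a line through the base point of some $\Gr_{E,y}$, where a line is a rational curve of degree one for $\calO(1)$. Let $Z \subseteq \bbP(\fg)$ be the orbit of $[e_{\theta}]$, a rational homogeneous variety.

\begin{lemma} \label{lemma:lines}
The lines through the base point of $\Gr_{E,y}$ are parameterized by $E_y \times^G Z$.
\end{lemma}
\begin{proof}
Trivialize $E$ over the disc at $y$. The bundle $\calO(1)$ embeds $\Gr_{E,y}$ into $\bbP(V/J)$ for $k = 1$ \cite{Ku}. Rescaling $t$ grades $V/J$, with $\bbC v_0$ in degree $0$. The fixed points of this action in $\Gr_{E,y}$ are the $G$--translates of the points $t^{\mu}$, with $\mu$ in the coroot lattice. The vector corresponding to $t^{\mu}$ has degree $(\mu,\mu)/2$ and, up to sign, weight $(\mu, \cdot)$.

Suppose that $v_0$ and $v$ span a line in $\Gr_{E,y}$. Let $v'$ be the top component of $v$, of degree $m \geq 1$. Passing to the limit, we see that $v_0$ and $v'$ also span a line in $\Gr_{E,y}$. After translating by $G$, we have $[v'] = t^{\mu}$. Being tangent to $\Gr_{E,y}$ at $[v_0]$, the vector $v'$ lies in $(\fg t^{-m}) v_0$. So its weight is a root, and $2m = (\mu,\mu) \leq 2$. Thus $m = 1$ and the root is long. The original line is therefore spanned by $v_0$ and $(e t^{-1}) v_0$ with $[e] \in Z$. Conversely, such a line is the closure of the orbit $\exp(\bbC e t^{-1}) [v_0]$, because $v_2 \in J$.
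\end{proof}

The stack of pointed lines at $y$ is smooth over $\calN$, and it is a $\bbP^1$--bundle over the stack of lines; both are stacks of parahoric bundles. So a general Hecke curve avoids any given closed substack of codimension $\geq 2$.

A bundle is called \emph{very stable} if it has no nonzero nilpotent Higgs field. Very stable bundles form a dense open subset of $N^{\circ}$, because the global nilpotent cone is Lagrangian \cite{Fa1, Gi}.

\begin{lemma} \label{lemma:minimal}
A nonconstant morphism $\bbP^1 \to N^{\circ}$ through a very stable bundle has anticanonical degree $\geq 2h^{\vee}$. If equality holds and $h^{\vee} > 2$, then it is a Hecke curve through this bundle.
\end{lemma}
\begin{proof}
Let $E$ be the corresponding bundle over $\bbP^1 \times X$. The degree in question is $c_2(\ad E) = -\ch_2(\ad E)$.

Suppose that $\ad(E)$ is trivial on a general fiber $\bbP^1 \times y$. Then $E$ is a constant family away from finitely many points $y \in X$. So the morphism lifts to the product of the affine Grassmannians at these points, and its degree is $2h^{\vee}$ times the sum of the degrees of its components. Both claims follow in this case.

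Otherwise, let $\calE^{\geq j} \subseteq \ad(E)$ be the saturated subsheaf whose restriction to a general fiber $\bbP^1 \times y$ is the sum of the summands $\calO(i)$ with $i \geq j$. Let $\delta_j$ be its degree on a general fiber $c \times X$. The Killing form gives $\delta_j = \delta_{1-j}$. For $j \geq 1$, this subsheaf consists of nilpotent elements. So very stability and Riemann--Roch imply
\begin{equation*}
  \delta_j \leq -(g_X - 1) \rk \calE^{\geq j} \qquad\text{for } j \geq 1.
\end{equation*}
The torsion-free sheaf $\calF_j := (\calE^{\geq j}/\calE^{\geq j+1}) \otimes \calO_{\bbP^1}(-j)$ is trivial on a general $\bbP^1 \times y$. For large $n$, the bundle $p_* \calF_j(ny)$ has degree $\ch_2(\calF_j)$, and it embeds into a trivial bundle of jets along $\bbP^1 \times y$. Hence $\ch_2(\calF_j) \leq 0$. It follows that
\begin{equation*}
  c_2(\ad E) \geq -\sum_j j (\delta_j - \delta_{j+1}) = -2 \sum_{j \geq 1} \delta_j \geq 4 \rk \calE^{\geq 1}.
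\end{equation*}
The general fiber of $\calE^{\geq 1}$ is the nilradical of a proper parabolic subalgebra. It contains a chain of roots from a simple root up to $\theta$, so its dimension is at least the height of $\theta$, which is $\geq h^{\vee} - 1$. Finally $4(h^{\vee} - 1) \geq 2h^{\vee}$, with strict inequality for $h^{\vee} > 2$.
\end{proof}

\subsection*{Step 3.}
Identify $N$ with $N'$, and let $N^*$ be the intersection of the two open subsets $N^{\circ}$ and $N'^{\circ}$. Its complement has codimension $\geq 2$ in both $\calN$ and $\calN'$. Choose a general point of $N^*$. It corresponds to very stable bundles $E$ over $X$ and $E'$ over $X'$, and the general Hecke curves of both kinds through it lie in $N^*$. By Lemma \ref{lemma:minimal}, the least anticanonical degree of a complete rational curve in $N^*$ through this point is $2h^{\vee}$. So $\fg$ and $\fg'$ have the same dual Coxeter number.

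If $h^{\vee} = 2$, then $\fg \cong \fg' \cong \mathfrak{sl}_2$. In this case $N$ and $N'$ are moduli spaces of semistable vector bundles of rank two with fixed determinant, and $X \cong X'$ by \cite{MN} and \cite[Theorem E]{KP}.

Let $h^{\vee} > 2$. By Lemmas \ref{lemma:lines} and \ref{lemma:minimal}, these curves of least degree are parameterized by a dense open subset of
\begin{equation*}
  Y := E \times^G Z \longto X.
\end{equation*}
The resulting map to the Chow variety of $N$ is injective. Indeed, a Hecke curve is birational onto its image by minimality. Its family of bundles determines $y$, as the only point where the restriction to $\bbP^1 \times y$ is nontrivial, and it then determines the line in $\Gr_{E,y}$.

The same set of curves is parameterized injectively by a dense open subset of $Y'$. Hence $Y$ and $Y'$ are birational. The fibers of $Y \to X$ are rational, so $X$ is the image of the Albanese map of $Y$, and likewise for $X'$. This proves $X \cong X'$.

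\subsection*{Step 4.}
Since $\dim N = (g_X - 1) \dim \fg$, we now know $\dim \fg = \dim \fg'$. A simple Lie algebra is determined by $h = h^{\vee}$ and its dimension. Indeed, the special linear, orthogonal and symplectic algebras have dimensions
\begin{equation*}
  h^2 - 1, \qquad (h+1)(h+2)/2 \qquad\text{and}\qquad (h-1)(2h-1),
\end{equation*}
which coincide only for isomorphic algebras. The exceptional pairs $(4,14)$, $(9,52)$, $(12,78)$, $(18,133)$ and $(30,248)$ do not occur among these.

So the two reductive Lie algebras in Theorem \ref{mainthm} have the same simple factors. Their centers have the same dimension, because
\begin{equation*}
  \dim \calM_G^d(X) = \sum_i \dim N_i + g_X \dim Z_G.
\end{equation*}
Theorem \ref{mainthm} is proved. \qed

\end{document}
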